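\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks,bookmarks=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cuc}{c_{\mathrm{UC}}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\freq}{freq}

\title[Completeness of the entropy method]{Completeness of the entropy method\\
for the union-closed sets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
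\begin{abstract}
Let $\cuc$ be the optimal constant in the union-closed sets problem, which Frankl's conjecture predicts to be $1/2$. The entropy method bounds $\cuc$ from below by showing that taking unions increases the entropy of any distribution with small marginals. Its known implementations stop near $0.383$.

We prove that the method itself loses nothing. Every distribution with positive entropy and all marginals below $\cuc$ has two conditionally i.i.d.\ samples whose union has larger entropy. Hence a question of Sawin, posed as a strengthening of Frankl's conjecture, is equivalent to it. The main step is the dimension-free inequality
\[
 H(X)\le\bigl(1-(\cuc-p)^2\bigr)\log|\cF|
\]
for every random member $X$ of a union-closed family $\cF$ with marginals at most $p<\cuc$. It converts approximate counterexamples into exact ones. We also show that every counterexample can be strictly improved, so the conjecture holds if and only if the infimum defining $\cuc$ is attained. The value of $\cuc$ is not determined here.
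\end{abstract}

\maketitle

\section{Introduction}

All families in this paper are nonempty and have a finite ground set, usually $[n]=\{1,\ldots,n\}$. For a family $\cF$, let $\freq_i(\cF)$ be the proportion of its members that contain $i$, and put $\freq(\cF):=\max_i\freq_i(\cF)$. The family is \emph{union-closed} if it contains the union of any two of its members. Set
\[
 \cuc:=\inf\bigl\{\freq(\cF):\cF\text{ is union-closed and }\cF\ne\{\varnothing\}\bigr\}.
\]
Power sets show that $\cuc\le1/2$, and Frankl's union-closed sets conjecture says that equality holds. Its history is surveyed in~\cite{bruhn-schaudt}.

Gilmer~\cite{gilmer} proved that $\cuc>0$ by comparing two facts. A union of uniform samples from a union-closed family has no more entropy than a single sample. On the other hand, for an \emph{arbitrary} nondegenerate distribution with small marginals $\PP(i\in A)$, the union of two independent samples has more entropy than a single sample. The best threshold for the second fact is $(3-\sqrt5)/2$~\cite{ahs,chase-lovett,sawin}. Dependent samples do slightly better~\cite{sawin,yu,cambie}, and Liu~\cite{liu} gained more from samples that are i.i.d.\ given an auxiliary variable. Jiang~\cite{jiang} and Costa--Sadhu~\cite{costa-sadhu} have now reached $\cuc\ge0.38288525$.

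These arguments come with barriers. Chase and Lovett~\cite{chase-lovett} showed that $(3-\sqrt5)/2$ is optimal for families containing the unions of almost all pairs of members. Gilmer's proposed route to $1/2$ was refuted by Sawin~\cite{sawin} and Ellis~\cite{ellis}. Cambie~\cite{cambie} found the limit of Sawin's coupling, and Costa and Sadhu~\cite[Section~7]{costa-sadhu} showed that the form of inequality they use cannot pass $0.38288526$. One may therefore suspect that passing from union-closed families to arbitrary distributions gives away too much. Sawin~\cite[Question~9]{sawin} made the issue precise. He asked whether every distribution with positive entropy and all marginals below $1/2$ has two samples $A,B$, coupled in any way, with $H(A\cup B)>H(A)$.

We show that nothing is given away: the threshold for this property is exactly $\cuc$. The proof runs opposite to the usual direction. From a distribution for which the method fails, we build a union-closed family with almost the same frequency bound.

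Logarithms are natural. We write $H$ for Shannon entropy and $h(x):=-x\log x-(1-x)\log(1-x)$, with $0\log0=0$. Put $u(x):=-\log(1-x)$ and
\begin{equation}
 \eta(p):=u(p)\int_{u(p)}^{u(\cuc)}\frac{1-e^{v-u(\cuc)}}{v^2}\dd v
 \qquad(0<p<\cuc).
 \label{eq:eta}
\end{equation}
The definition of $\cuc$ says only that a distribution on a union-closed family $\cF\neq\{\varnothing\}$ with marginals below $\cuc$ is not uniform. The first theorem shows that it must miss a fixed fraction of the maximal entropy.

\begin{theorem}
\label{thm:gap}
Let $0<p<\cuc$, let $\cF$ be union-closed, and let $X$ be a random member of $\cF$ with $\PP(i\in X)\le p$ for all $i$. Then
\[
 H(X)\le\bigl(1-\eta(p)\bigr)\log|\cF|
 \le\bigl(1-(\cuc-p)^2\bigr)\log|\cF|.
\]
\end{theorem}

Let $\langle\cA\rangle$ be the family of all unions of one or more members of $\cA$. By Theorem~\ref{thm:gap}, Frankl's conjecture is false as soon as some family $\cA$, union-closed or not, satisfies
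\[
 \freq(\cA)\le\tfrac12-\varepsilon
 \qquad\text{and}\qquad
 |\cA|>|\langle\cA\rangle|^{1-\varepsilon^2}
\]
for some $0<\varepsilon<1/2$. Such an $\cA$ may be a vanishing fraction of its closure, and no condition is placed on the frequencies in the closure.

Random sets $A_1,\ldots,A_k$ are \emph{conditionally i.i.d.\ samples} of $\mu$ if each has law $\mu$ and they are i.i.d.\ given some auxiliary random variable. The following is the main result.

\begin{theorem}
\label{thm:main}
Let $\mu$ be a distribution on the subsets of $[n]$ with $H(\mu)>0$ and all marginals at most $p$. If $p<\cuc$, then:
\begin{enumerate}
\item[(a)] there are conditionally i.i.d.\ samples $A_1,A_2$ of $\mu$ with $H(A_1\cup A_2)>H(\mu)$;
\item[(b)] for some $k$ there are conditionally i.i.d.\ samples $A_1,\ldots,A_k$ of $\mu$ with
\[
 H(A_1\cup\cdots\cup A_k)\ge\bigl(1+(\cuc-p)^2\bigr)H(\mu).
\]
\end{enumerate}
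For each $p>\cuc$ both conclusions fail for some such $\mu$, even if all couplings are allowed. In particular, Sawin's question has a positive answer if and only if Frankl's conjecture is true.
\end{theorem}

One consequence concerns the version of the conjecture with increasing weights, discussed as a strengthening in the Polymath11 project~\cite{polymath}. It too is equivalent to the original.

\begin{corollary}
\label{cor:weights}
Let $\cF\ne\{\varnothing\}$ be union-closed, and let $\mu$ be a distribution on $\cF$ with $\mu(A)\le\mu(B)$ whenever $A,B\in\cF$ and $A\subseteq B$. Then some marginal of $\mu$ is at least $\cuc$.
\end{corollary}

By contrast, Wang~\cite{wang} showed that no positive bound holds under the weaker condition $\mu(A\cup B)\ge\min\{\mu(A),\mu(B)\}$, even if $\mu(\varnothing)=0$.

The last theorem says that there is no best counterexample.

\begin{theorem}
\label{thm:attain}
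Let $\cF\ne\{\varnothing\}$ be union-closed with $p:=\freq(\cF)<1/2$. Then
\[
 \cuc\le p\left(1+\frac{p(1-p)}{\log|\cF|}\log\frac{1-p}{p}\right)^{-1}<p.
\]
Consequently, Frankl's conjecture is true if and only if the infimum defining $\cuc$ is attained.
\end{theorem}

The closest earlier statement is due to Jahangiri~\cite{jahangiri}, who splits a family at one element to obtain the bound $(3-\sqrt5)/2+0.07/\log|\cF|$. We use the same splitting, with a construction in place of the inequality for independent samples. This allows a comparison with the unknown constant $\cuc$.

We do not prove Frankl's conjecture, and we do not improve the numerical lower bound. The theorems hold whatever the value of $\cuc$ is. Thus any future lower bound, however it is proved, yields the entropy inequalities above with that bound in place of $\cuc$.

\medskip
\noindent\textbf{Roadmap.}
Section~2 contains the construction behind all three theorems. Section~3 derives Theorem~\ref{thm:gap} from two lemmas on exponential weights, which are proved in Section~4. Theorem~\ref{thm:main} and Corollary~\ref{cor:weights} are proved in Section~5, and Theorem~\ref{thm:attain} in Section~6. Section~7 discusses sharpness and the limits of the construction. No step is computer-assisted.

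\section{A criterion for upper bounds}

This section shows how to turn a weighted list of union-closed families into a single union-closed family. The \emph{join} of two families is
\[
 \cG\vee\cG':=\{A\cup B:A\in\cG,\ B\in\cG'\}.
\]
The operation is commutative and associative, and $\cG\vee\cG=\cG$ when $\cG$ is union-closed.

\begin{definition}
A \emph{mixture} on $[n]$ is a finite list $(\cG_t)_{t\in T}$ of union-closed families on $[n]$, with weights $w_t\ge0$ of sum $1$. The family $\{\varnothing\}$ is allowed. The \emph{frequency} of the mixture is
\[
 \max_{i\in[n]}\sum_{t\in T}w_t\freq_i(\cG_t).
\]
For $r\ge1$, put
\[
 a_r:=\sum_{t_1,\ldots,t_r\in T}w_{t_1}\cdots w_{t_r}
 \log\bigl|\cG_{t_1}\vee\cdots\vee\cG_{t_r}\bigr|.
\]
\end{definition}

The family built below consists of a few large classes, together with a negligible number of unions of sets from different classes. This counting principle appears in a block construction of Kahn, described and extended by Wang~\cite{wang}. Here the classes are products of the families of an arbitrary mixture, arranged so that distinct classes behave like independent samples from it.

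\begin{proposition}
\label{prop:criterion}
If a mixture has frequency at most $p$ and satisfies $\sup_{r\ge2}a_r<a_1$, then $\cuc\le p$.
\end{proposition}

\begin{proof}
Put $\delta:=a_1-\sup_{r\ge2}a_r$. Since every $a_r$ is nonnegative, $0<\delta\le a_1$. Fix $\varepsilon>0$. Give a word $\mathbf t=(t_1,\ldots,t_m)\in T^m$ the weight $w(\mathbf t):=w_{t_1}\cdots w_{t_m}$, and call it \emph{good} if
\begin{equation}
 \frac1m\sum_{j=1}^m\freq_i(\cG_{t_j})\le p+\varepsilon
 \qquad\text{for all }i\in[n].
 \label{eq:good}
\end{equation}
By the law of large numbers, the total weight $\beta$ of the other words tends to $0$ as $m\to\infty$. Fix $m\ge2$ with $\beta n\log2\le\delta/2$.

Let $M$ be a large integer; asymptotic notation refers to $M\to\infty$. For each good word $\mathbf t$, take $\lfloor Mw(\mathbf t)\rfloor$ copies of $[n]$, called \emph{blocks with label $\mathbf t$}. The new ground set is the disjoint union of all blocks. For a nonempty $J\subseteq[m]$, let $\cP_J$ consist of the sets whose part in each block belongs to
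\[
 \bigvee_{j\in J}\cG_{t_j},
\]
where $\mathbf t$ is the label of that block. Each $\cG_t$ is union-closed, so $\cP_J\vee\cP_{J'}\subseteq\cP_{J\cup J'}$. Hence
\[
 \cU:=\bigcup_{\varnothing\ne J\subseteq[m]}\cP_J
\]
is union-closed.

The parts in different blocks are chosen independently, so
\begin{equation}
 \log|\cP_J|=\sum_{\mathbf t\text{ good}}\lfloor Mw(\mathbf t)\rfloor
 \log\Bigl|\bigvee_{j\in J}\cG_{t_j}\Bigr|.
 \label{eq:class-size}
\end{equation}
Permuting the letters of a word preserves its weight and condition~\eqref{eq:good}. The classes $\cP_j:=\cP_{\{j\}}$ therefore have a common size $Z$. Every logarithm on the right of \eqref{eq:class-size} lies in $[0,n\log2]$, which gives
\[
 \log Z\ge M(a_1-\delta/2)-O(1),
 \qquad
 \log|\cP_J|\le Ma_{|J|}\le M(a_1-\delta)\quad(|J|\ge2).
\]
Thus $Z\to\infty$, and $|\cP_J|=o(Z)$ whenever $|J|\ge2$. A set lying in both $\cP_j$ and $\cP_k$ is its own union with itself, so it lies in $\cP_{\{j,k\}}$. As $m$ is fixed, we conclude that
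\begin{equation}
 |\cU|=(m+o(1))Z.
 \label{eq:U-size}
\end{equation}

Consider the copy of $i$ in a block with label $\mathbf t$. Its frequency in $\cP_j$ is $\freq_i(\cG_{t_j})$. By \eqref{eq:good}, the number of members of $\cU$ containing it is at most
\[
 Z\sum_{j=1}^m\freq_i(\cG_{t_j})+\sum_{|J|\ge2}|\cP_J|
 \le(p+\varepsilon)mZ+o(Z),
\]
where the error does not depend on the element. For large $M$ we get $\cU\ne\{\varnothing\}$ and $\freq(\cU)\le p+2\varepsilon$. Since $\varepsilon$ was arbitrary, $\cuc\le p$.
\end{proof}

The criterion becomes quantitative once the one-member family $\{[n]\}$ is added to the mixture. Sawin uses the full set in the same way in~\cite[Example~5]{sawin}.

\begin{lemma}
\label{lem:cover}
Suppose that a mixture has frequency at most $p<\cuc$ and that $a_r\le L$ for all $r\ge2$. Then
\[
 a_1\le\frac{1-\cuc}{1-p}\,L.
\]
\end{lemma}

\begin{proof}
Let $(1-\cuc)/(1-p)<\theta<1$. Multiply all weights by $\theta$ and add $\{[n]\}$ with weight $1-\theta$. The new mixture has frequency at most $1-\theta(1-p)<\cuc$. A join involving $\{[n]\}$ has one member, so $a_r$ is replaced by $\theta^ra_r$. Proposition~\ref{prop:criterion} now forces
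\[
 \theta a_1\le\sup_{r\ge2}\theta^ra_r\le\theta^2L.
\]
Divide by $\theta$ and let $\theta$ decrease to $(1-\cuc)/(1-p)$.
\end{proof}

As a first application, one frequent element implies many. Das and Wu~\cite{das-wu} showed that, for fixed $k$, the $k$th largest frequency is at least $(3-\sqrt5)/2-o(1)$ as $|\cF|\to\infty$. The next statement gives this with the optimal constant.

\begin{corollary}
If $\cF$ is union-closed and $0\le p<\cuc$, then at least $\frac{\cuc-p}{1-p}\log_2|\cF|$ elements have frequency greater than $p$.
\end{corollary}

\begin{proof}
Let $S$ be the set of these elements and let $X$ be uniform on $\cF$. For each value $D$ of $X\cap S$, give the union-closed family $\{A\setminus S:A\in\cF,\ A\cap S=D\}$ the weight $\PP(X\cap S=D)$. This mixture has frequency at most $p$, and
\[
 a_1=H(X\mid X\cap S)\ge\log|\cF|-|S|\log2.
\]
All joins lie in $\{A\setminus S:A\in\cF\}$. Lemma~\ref{lem:cover} with $L=\log|\cF|$ gives the claim.
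\end{proof}

\section{The entropy gap}

Here we deduce Theorem~\ref{thm:gap} from Lemma~\ref{lem:cover} and two lemmas whose proofs are deferred to Section~4. The first replaces $X$ by a distribution with exponential weights. The second writes that distribution as a mixture, with a controlled loss of entropy.

Fix $p$, $X$ and $\cF\subseteq2^{[n]}$ as in the theorem. For $q\ge p$, define
\[
 \Phi(q):=\max\bigl\{H(Y):Y\text{ takes values in }\cF,\ \PP(i\in Y)\le q\text{ for all }i\bigr\}.
\]
Then $H(X)\le\Phi(q)\le\log|\cF|$, and $\Phi$ is concave because entropy is concave. For $\lambda\in[0,\infty)^n$, write $\lambda(A):=\sum_{i\in A}\lambda_i$ and
\[
 Z_\lambda:=\sum_{A\in\cF}e^{-\lambda(A)},
 \qquad
 \nu_\lambda(A):=\frac{e^{-\lambda(A)}}{Z_\lambda}\quad(A\in\cF).
\]

\begin{lemma}
\label{lem:maximizer}
Let $q>p$ be a point at which $\Phi$ is differentiable. There is $\lambda\in[0,\infty)^n$ with
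\[
 H(\nu_\lambda)=\Phi(q),\qquad\sum_i\lambda_i=\Phi'(q),
\]
such that the $i$th marginal of $\nu_\lambda$ is at most $q$ for every $i$, with equality whenever $\lambda_i>0$.
\end{lemma}

\begin{lemma}
\label{lem:reveal}
Let $\lambda\in[0,\infty)^n$, let $Y$ have law $\nu_\lambda$, and put $y_i:=\PP(i\notin Y)$. There is a random set $R\subseteq[n]$ such that, given any value of $R$, the set $Y$ is uniform on a union-closed subfamily of $\cF$, and
\[
 H(Y\mid R)\ge H(Y)+\sum_i\lambda_i\,y_i\log y_i.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $c:=\cuc$ and $L:=\log|\cF|$. Let $q\in(p,c)$ be a point of differentiability of $\Phi$. Take $\lambda$ from Lemma~\ref{lem:maximizer}, and then $Y$ and $R$ from Lemma~\ref{lem:reveal}. The subfamilies attached to the values of $R$, weighted by the probabilities of those values, form a mixture. Its frequency is the largest marginal of $Y$, which is at most $q$. Since $y_i=1-q$ whenever $\lambda_i>0$,
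\[
 a_1=H(Y\mid R)\ge\Phi(q)-(1-q)u(q)\Phi'(q).
\]
Every join of these subfamilies lies in $\cF$, so $a_r\le L$ for all $r$. Lemma~\ref{lem:cover} yields
\begin{equation}
 \Phi(q)-(1-q)u(q)\Phi'(q)\le\frac{1-c}{1-q}\,L.
 \label{eq:ode}
\end{equation}

To integrate this inequality, put $u_0:=u(c)$ and $\psi(v):=L-\Phi(1-e^{-v})$ for $u(p)<v<u_0$. Then $0\le\psi\le L-H(X)$, and $\psi$ is locally Lipschitz by the concavity of $\Phi$. At $v=u(q)$ we have $\psi'(v)=-(1-q)\Phi'(q)$ and $(1-c)/(1-q)=e^{v-u_0}$. Hence \eqref{eq:ode} says that, for almost every $v$,
\[
 -\frac{\mathrm d}{\mathrm dv}\,\frac{\psi(v)}v
 =\frac{\psi(v)-v\psi'(v)}{v^2}
 \ge L\,\frac{1-e^{v-u_0}}{v^2}.
\]
For $u(p)<v_1<v_2<u_0$ it follows that
\[
 \frac{L-H(X)}{v_1}\ge\frac{\psi(v_1)}{v_1}-\frac{\psi(v_2)}{v_2}
 \ge L\int_{v_1}^{v_2}\frac{1-e^{v-u_0}}{v^2}\dd v.
\]
Letting $v_1\downarrow u(p)$ and $v_2\uparrow u_0$ gives $L-H(X)\ge\eta(p)L$.

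It remains to bound $\eta(p)$ from below. The function $v\mapsto1-e^{v-u_0}$ is concave, with value $c$ at $0$ and value $0$ at $u_0$. It is therefore at least $c(1-v/u_0)$ on $[0,u_0]$. With $\xi:=u(p)/u_0\in(0,1)$, definition~\eqref{eq:eta} gives
\[
 \eta(p)\ge c\,(1-\xi+\xi\log\xi)\ge\frac c2(1-\xi)^2.
\]
The last step holds because $1-\xi+\xi\log\xi$ and its derivative vanish at $1$, while its second derivative is $1/\xi\ge1$. Finally, $u$ is convex with $u(0)=0$, so $\xi\le p/c$. Since $c\le1/2$, we obtain $\eta(p)\ge(c-p)^2/(2c)\ge(c-p)^2$.
\end{proof}

\section{The two lemmas on exponential weights}

We now supply the two proofs postponed in Section~3. The first is the usual duality argument for maximum entropy.

\begin{proof}[Proof of Lemma~\ref{lem:maximizer}]
For $\lambda\in[0,\infty)^n$ put $\Lambda:=\sum_i\lambda_i$. If $Y$ takes values in $\cF$ and has marginals at most $q'$, then nonnegativity of relative entropy gives
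\[
 H(Y)\le\E\bigl[-\log\nu_\lambda(Y)\bigr]\le\log Z_\lambda+q'\Lambda.
\]
Therefore
\begin{equation}
 \Phi(q')\le\log Z_\lambda+q'\Lambda\qquad(q'\ge p).
 \label{eq:dual}
\end{equation}
Taking $q'=p$ shows that the function $\lambda\mapsto\log Z_\lambda+q\Lambda$ is at least $(q-p)\Lambda$. It thus attains its minimum on $[0,\infty)^n$; let $\lambda$ be a minimizer.

The $i$th partial derivative of this function is $q-x_i$, where $x_i$ is the $i$th marginal of $\nu_\lambda$. Minimality gives $x_i\le q$, with equality if $\lambda_i>0$. Consequently
\[
 \Phi(q)\ge H(\nu_\lambda)=\log Z_\lambda+\sum_i\lambda_ix_i=\log Z_\lambda+q\Lambda.
\]
So equality holds in \eqref{eq:dual} at $q'=q$, and $H(\nu_\lambda)=\Phi(q)$. The right side of \eqref{eq:dual} is an affine function lying above $\Phi$ and touching it at $q$. Its slope $\Lambda$ must then equal $\Phi'(q)$.
\end{proof}

The second proof cancels the weights by revealing some of the elements absent from $Y$. The device comes from the field dynamics of Chen--Feng--Yin--Zhang~\cite{cfyz} and the localization schemes of Chen--Eldan~\cite{chen-eldan}.

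\begin{proof}[Proof of Lemma~\ref{lem:reveal}]
Put $\rho_i:=1-e^{-\lambda_i}$. Given $Y$, form $R$ by including each $i\notin Y$ independently with probability $\rho_i$. If $A\in\cF$ and $S\subseteq[n]$ are disjoint, then
\[
 \PP(Y=A,\ R=S)
 =\frac{e^{-\lambda(A)}}{Z_\lambda}\,e^{-\lambda([n]\setminus(A\cup S))}\prod_{i\in S}\rho_i
 =\frac{e^{-\lambda([n]\setminus S)}}{Z_\lambda}\prod_{i\in S}\rho_i,
\]
which does not depend on $A$. If they intersect, the probability is $0$. Given $R=S$, the set $Y$ is therefore uniform on $\{A\in\cF:A\cap S=\varnothing\}$, and this family is union-closed.

By symmetry of mutual information and subadditivity of entropy,
\[
 H(Y)-H(Y\mid R)=H(R)-H(R\mid Y)\le\sum_i\bigl[h(y_i\rho_i)-y_ih(\rho_i)\bigr].
\]
It is thus enough to prove, for $0\le y\le1$ and $s\ge0$, that
\begin{equation}
 g(s):=h\bigl(y(1-e^{-s})\bigr)-y\,h(1-e^{-s})\le-s\,y\log y.
 \label{eq:one-variable}
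\end{equation}
Both sides vanish if $y\in\{0,1\}$ or $s=0$. Otherwise put $z:=e^{-s}\in(0,1)$ and $b:=(1-y)/y$. Differentiation gives
\[
 g'(s)=yz\log\frac{1-y+yz}{yz}=y\log\Bigl(1+\frac bz\Bigr)^{z}.
\]
Bernoulli's inequality gives $(1+b/z)^z\le1+b=1/y$. Hence $g'(s)\le-y\log y$, and \eqref{eq:one-variable} follows by integration.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:gap} compares a distribution with the size of a closure. To obtain a coupling, we apply it to long words of sets and then read off a distribution on single sets.

Let $\cS$ be the support of $\mu$, and put
\[
 \cF:=\langle\cS\rangle,\qquad
 \Omega:=\{(A,C)\in\cS\times\cF:A\subseteq C\}.
\]
Let $H^{\uparrow}(\mu)$ be the maximum of $H(C)$ over all random pairs $(A,C)\in\Omega$ in which $A$ has law $\mu$.

\begin{lemma}
\label{lem:types}
If all marginals of $\mu$ are at most $p<\cuc$, then
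\[
 H(\mu)\le\bigl(1-(\cuc-p)^2\bigr)H^{\uparrow}(\mu).
\]
\end{lemma}

\begin{proof}
We use the basic estimates of the method of types~\cite[Section~11.1]{cover-thomas}. Words of length $m$ over an alphabet of size $K$ have at most $(m+1)^K$ empirical distributions. The number of words with a given empirical distribution $\nu$ lies between $(m+1)^{-K}e^{mH(\nu)}$ and $e^{mH(\nu)}$.

Choose distributions $\mu_m$ on $\cS$, with values in $\frac1m\mathbb Z$, that converge to $\mu$. Let $\cA_m$ be the set of words $(A_1,\ldots,A_m)\in\cS^m$ with empirical distribution $\mu_m$. Regard a word as the subset $\{(j,i):i\in A_j\}$ of $[m]\times[n]$. Then
\[
 \log|\cA_m|=mH(\mu)+o(m).
\]
By symmetry among the positions, the frequency of $(j,i)$ in $\cA_m$ is the $i$th marginal of $\mu_m$.

A member of $\langle\cA_m\rangle$ is a word $(C_1,\ldots,C_m)\in\cF^m$ containing some $(A_1,\ldots,A_m)\in\cA_m$. The empirical distribution of the pairs $(A_j,C_j)$ is a distribution on $\Omega$ whose first coordinate has law $\mu_m$. The distributions on $\Omega$ form a compact set on which entropy is continuous, and $\mu_m\to\mu$. So the empirical distribution of $(C_1,\ldots,C_m)$ has entropy at most $H^{\uparrow}(\mu)+o(1)$, uniformly over $\langle\cA_m\rangle$. Summing over empirical distributions gives
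\[
 \log|\langle\cA_m\rangle|\le mH^{\uparrow}(\mu)+o(m).
\]

Fix $p'\in(p,\cuc)$. For large $m$ we have $\freq(\cA_m)\le p'$. Theorem~\ref{thm:gap}, applied to a uniform member of $\cA_m$, then gives
\[
 \log|\cA_m|\le\bigl(1-(\cuc-p')^2\bigr)\log|\langle\cA_m\rangle|.
\]
Divide by $m$, let $m\to\infty$, and let $p'\downarrow p$.
\end{proof}

\begin{lemma}
\label{lem:realize}
For every $\varepsilon>0$ there are an integer $k$ and conditionally i.i.d.\ samples $A_1,\ldots,A_k$ of $\mu$ with $H(A_1\cup\cdots\cup A_k)>H^{\uparrow}(\mu)-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\pi$ be a distribution on $\Omega$ attaining $H^{\uparrow}(\mu)$. Define $\pi_0$ by drawing $A$ from $\mu$ and then drawing $C$ uniformly from the members of $\cF$ that contain $A$. Let $(A,C)$ have law $(1-\delta)\pi+\delta\pi_0$, where $\delta>0$ is so small that $H(C)>H^{\uparrow}(\mu)-\varepsilon$. Then $A$ has law $\mu$, and every pair in $\Omega$ has positive probability.

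Given $C$, draw $A_1,A_2,\ldots$ independently from the conditional law of $A$. These are conditionally i.i.d.\ samples of $\mu$, all contained in $C$. Almost surely, every member of $\cS$ contained in $C$ eventually appears among them. Since $C\in\langle\cS\rangle$, the union of those members is $C$. Thus $\PP(A_1\cup\cdots\cup A_k=C)\to1$, and the entropy of the union tends to $H(C)$.
\end{proof}

Call $\mu$ \emph{increasing} if its support is union-closed and $\mu(S)\le\mu(T)$ for all $S\subseteq T$ in the support. For an increasing $\mu$, any union $C=A_1\cup\cdots\cup A_k$ of samples satisfies $\mu(C)\ge\mu(A_1)$. Hence, whatever the coupling,
\begin{equation}
 H(C)\le\E\bigl[-\log\mu(C)\bigr]\le\E\bigl[-\log\mu(A_1)\bigr]=H(\mu).
 \label{eq:increasing}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p<\cuc$. Since $H(\mu)>0$, Lemma~\ref{lem:types} gives
\[
 H^{\uparrow}(\mu)\ge\frac{H(\mu)}{1-(\cuc-p)^2}>\bigl(1+(\cuc-p)^2\bigr)H(\mu).
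\]
Part~(b) now follows from Lemma~\ref{lem:realize}.

By part~(b) and \eqref{eq:increasing}, the distribution $\mu$ is not increasing. So there are distinct $S,T\in\cS$ such that either $S\cup T\notin\cS$, or $S\subset T$ and $\mu(S)>\mu(T)$. Let $\sigma$ be uniform on $\{S,T\}$, and let $\varepsilon\in(0,1)$ be small enough that $\mu-\varepsilon\sigma\ge0$. With probability $\varepsilon$, draw $A_1,A_2$ independently from $\sigma$. Otherwise draw one set from $(\mu-\varepsilon\sigma)/(1-\varepsilon)$ and let both $A_1$ and $A_2$ equal it. These are conditionally i.i.d.\ samples of $\mu$, and their union has law
\[
 \mu+\frac\varepsilon4\bigl(2\delta_{S\cup T}-\delta_S-\delta_T\bigr),
\]
where $\delta_B$ is the point mass at $B$. As $\varepsilon\to0$,
\[
 H(A_1\cup A_2)-H(\mu)=
 \begin{cases}
 \dfrac\varepsilon2\log\dfrac1\varepsilon+O(\varepsilon)&\text{if }S\cup T\notin\cS,\\[3mm]
 \dfrac\varepsilon4\log\dfrac{\mu(S)}{\mu(T)}+O(\varepsilon^2)&\text{if }S\subset T.
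 \end{cases}
\]
In both cases the difference is positive for small $\varepsilon$, which proves part~(a).

If $p>\cuc$, choose a union-closed $\cG\ne\{\varnothing\}$ with $\freq(\cG)<\min\{p,1\}$. It has at least two members. Its uniform distribution has positive entropy and is increasing, so \eqref{eq:increasing} excludes both conclusions.

Finally, if $\cuc=1/2$, part~(a) answers Sawin's question positively. If $\cuc<1/2$, the preceding paragraph with $p=1/2$ answers it negatively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
The distribution $\mu$ is increasing, and its support contains the nonempty set $\bigcup\cF$. If $H(\mu)=0$, then $\mu$ is concentrated on that set and has a marginal equal to $1$. If $H(\mu)>0$ and all marginals were below $\cuc$, then Theorem~\ref{thm:main} would contradict \eqref{eq:increasing}.
\end{proof}

\section{Proof of Theorem~\ref{thm:attain}}

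We apply Proposition~\ref{prop:criterion} to the two parts of a counterexample determined by one element. Joins tend to fall in the part containing that element, and below frequency $1/2$ this is the smaller part. The resulting surplus lets us add $\{\varnothing\}$ to the mixture.

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Choose $i$ with $\freq_i(\cF)=p$, and set
\[
 \cF_0:=\{A\in\cF:i\notin A\},\qquad\cF_1:=\{A\in\cF:i\in A\}.
\]
Both families are union-closed, and $|\cF_0|>|\cF_1|\ge1$. Put
\[
 L_0:=\log|\cF_0|>0,\qquad d:=\log\frac{1-p}p>0,
\]
so that $\log|\cF_1|=L_0-d$.

For $0<\theta<1$, give $\cF_0$, $\cF_1$ and $\{\varnothing\}$ the weights $\theta(1-p)$, $\theta p$ and $1-\theta$. The weighted frequency of each element $j$ is $\theta\freq_j(\cF)$. So the mixture has frequency $\theta p$, and
\[
 a_1=\theta(L_0-pd).
\]
A join involving $\cF_1$ is contained in $\cF_1$. Every other join is $\cF_0$ or $\{\varnothing\}$. For $r\ge2$ this gives
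\[
 a_r\le L_0-\bigl(1-(1-\theta p)^r\bigr)d
 \le L_0-\theta p(2-\theta p)d
 \le L_0-\theta p(2-p)d.
\]
Subtracting,
\[
 a_1-\sup_{r\ge2}a_r\ge\theta\bigl(L_0+p(1-p)d\bigr)-L_0.
\]
The right side is positive whenever $\theta>(1+p(1-p)d/L_0)^{-1}$, and Proposition~\ref{prop:criterion} then gives $\cuc\le\theta p$. Letting $\theta$ decrease to this value and using $L_0\le\log|\cF|$ proves the stated bound.

If $\cuc<1/2$, the bound shows that no union-closed family has $\freq(\cF)=\cuc$. If $\cuc=1/2$, the infimum is attained by $\{\varnothing,\{1\}\}$.
\end{proof}

\section{Limits of the estimates}

We close by examining how much room is left in Theorem~\ref{thm:gap}, and what the construction gives when its inputs are as simple as possible.

\subsection{Sharpness of the entropy gap}

Take $\cF=2^{[n]}$ and let $X$ contain each element independently with probability $p$. This example shows that $\eta(p)$ cannot be replaced in Theorem~\ref{thm:gap} by anything larger than $1-h(p)/\log2$.

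\begin{proposition}
If $\cuc=1/2$, then
\[
 \lim_{p\uparrow1/2}\frac{\eta(p)}{1-h(p)/\log2}=1.
\]
\end{proposition}

\begin{proof}
Write $p=1/2-\varepsilon$. Then $u(\cuc)=\log2$ and $u(\cuc)-u(p)=2\varepsilon+O(\varepsilon^2)$. Expanding the integrand in \eqref{eq:eta} at $v=\log2$ gives
\[
 \eta(p)=\frac{(2\varepsilon)^2}{2\log2}+O(\varepsilon^3).
\]
On the other hand, $h(p)=\log2-2\varepsilon^2+O(\varepsilon^4)$.
\end{proof}

Thus Frankl's conjecture implies its own quantitative form, with the best possible leading constant.

Theorem~\ref{thm:main} is less precise. The gain in part~(a) and the number of samples in part~(b) depend on $\mu$, and we do not know whether two samples always give a factor $\gamma(p)>1$. The couplings also act on whole sets and are not built coordinate by coordinate from a fixed protocol. There is therefore no conflict with the ceilings in~\cite{cambie,costa-sadhu}.

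\subsection{Mixtures of subcubes}

A \emph{subcube} is a family $\{A:B\subseteq A\subseteq C\}$. In a mixture of subcubes, let $z_i$ be the total weight of those with $i\notin C$, and let $\theta_i$ be the total weight of those with $i\in C\setminus B$. The weighted frequency of $i$ is $x_i=1-z_i-\theta_i/2$. A join of subcubes is a subcube. In it, $i$ is free exactly when no factor forces $i$ and some factor leaves it free. Hence
\begin{equation}
 a_r=(\log2)\sum_i\bigl[(z_i+\theta_i)^r-z_i^r\bigr],
 \qquad
 a_2-a_1=(\log2)\sum_i\theta_i(1-2x_i).
 \label{eq:subcubes}
\end{equation}
So $a_2<a_1$ forces some $x_i>1/2$, and subcubes cannot produce a counterexample through Proposition~\ref{prop:criterion}.

They do produce families that nearly attain $1/2$ and behave very differently from power sets. For independent uniform members $A,B$ of a power set, the ratio $H(A\cup B)/H(A)$ is $h(1/4)/\log2<0.82$.

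\begin{proposition}
For every $\varepsilon>0$ there is a union-closed family $\cU$ with $|\cU|\ge2$ and $\freq(\cU)\le1/2+\varepsilon$ such that independent uniform members $A,B$ of $\cU$ satisfy $H(A\cup B)\ge(1-\varepsilon)H(A)$.
\end{proposition}

\begin{proof}
Let $0<\theta<1/4$. On the ground set $\{1\}$, give the families $\{\varnothing\}$, $\{\varnothing,\{1\}\}$ and $\{\{1\}\}$ the weights $1/2-\theta$, $\theta$ and $1/2$. The frequency is $(1+\theta)/2$. By \eqref{eq:subcubes},
\[
 a_1=\theta\log2,\qquad a_2=(1-\theta)a_1,\qquad
 a_r\le r2^{1-r}a_1\le\tfrac34a_1\quad(r\ge3).
\]
Construct $\cU$ as in the proof of Proposition~\ref{prop:criterion}, with tolerance $\theta/4$ in \eqref{eq:good}, and keep the notation $m,\beta,M$ from there. For large $M$ we have $\freq(\cU)\le1/2+\theta$ and $\log|\cU|\le M\theta\log2+O(1)$.

Choose $j,k\in[m]$ independently and uniformly, and then choose $A'\in\cP_j$ and $B'\in\cP_k$ independently and uniformly. The estimates leading to \eqref{eq:U-size} show that $(A',B')$ and $(A,B)$ are at total variation distance $o(1)$. Both unions take values in $\cU$, so their entropies differ by $o(M)$.

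Suppose that $j\ne k$. Consider the blocks in which one of $\cG_{t_j},\cG_{t_k}$ is $\{\varnothing\}$ and the other is $\{\varnothing,\{1\}\}$. There are at least $M(\theta(1-2\theta)-\beta)-O(1)$ of them, and on them $A'\cup B'$ consists of independent fair bits. Conditioning on $(j,k)$ therefore gives
\[
 \frac{H(A\cup B)}{H(A)}\ge\Bigl(1-\frac1m\Bigr)\Bigl(1-2\theta-\frac\beta\theta\Bigr)-o(1).
\]
Choose $\theta$ small, then $m$ large so that $1/m$ and $\beta/\theta$ are small, and finally $M$ large.
\end{proof}

\end{document}
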